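\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Global convergence of series reversion]{Global convergence of series reversion in Calder\'on's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

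\begin{abstract}
The series reversion of Garde and Hyv\"onen expands a conductivity perturbation in powers of the change in a local Neumann-to-Dirichlet map. It is known to converge for small perturbations. This work removes the smallness condition for piecewise constant conductivities. On a uniform grid of $n^d$ pixels, the reference conductivity and $n^d$ scalar measurements can be chosen so that the unmodified series converges geometrically on any prescribed compact set of positive conductivities. On any polyhedral partition of a convex polytope, with data on an arbitrarily small boundary patch, another explicit series converges as soon as the conductivity of one boundary cell exceeds a threshold, whatever the other values are. For the grid with data on one face and unit reference conductivity, the optimal threshold is exactly $n/2$, and for even $n$ the optimal radius of convergence lies between $1/(3n)$ and $1/n$. In the general setting, the recursion conjectured by Garde and Hyv\"onen is proved to all orders, and their standing assumption is shown to force finitely many unknowns.
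\end{abstract}
\maketitle

\noindent Keywords: Calder\'on problem, series reversion, inverse Born series, global convergence.

\noindent 2020 Mathematics Subject Classification: 35R30, 41A58, 15B05.

\section{Introduction}

Consider the conductivity equation $\nabla\cdot(\sigma\nabla u)=0$ in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\geq2$. Calder\'on's problem asks for $\sigma$ given the local \emph{Neumann-to-Dirichlet} (ND) map $\Lambda(\sigma)$ on a nonempty relatively open set $\Gamma\subseteq\partial\Omega$. Write $\sigma=A+B$, where $A$ is a reference coefficient and $B$ lies in a known subspace $\W$. Garde and Hyv\"onen \cite[Theorems~6.3 and~6.5]{GH} showed that, if the linearised problem is boundedly invertible on $\W$, then
\begin{equation}\label{eq:expansion}
B=\sum_{j=1}^K F_j+O(\norm{B}^{K+1}),\qquad K\in\N,
\end{equation}
and the series converges for $B$ in some neighbourhood of the origin. The term $F_j$ is homogeneous of degree $j$ in $\Lambda(A+B)-\Lambda(A)$, and it depends on the choice of a projection $Q$ onto the range of the linearisation. They computed $F_1,\dots,F_4$ and conjectured a recursion for the remaining terms.

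Our main result is that this series can be made to converge at arbitrarily high contrast. Divide the unit cube into $n^d$ equal pixels, and let $\Gamma$ contain a face. Given any compact set $\mathcal K$ of positive pixel conductivities, we find a reference $A$ and a projection $Q$, based on $n^d$ scalar measurements, such that
\begin{equation}\label{eq:global}
\Bigl\lVert B-\sum_{j=1}^K F_j\Bigr\rVert\leq C\theta^K\qquad\text{for all } A+B\in\mathcal K,\ K\in\N,
\end{equation}
with $\theta<1$ (Theorem~\ref{thm:main}). If $A$ is prescribed, the same holds with fixed summation weights.

We also determine how far such a series can converge around $A=1$ when $\Gamma$ is one face. There is a series that converges whenever $\sigma>n/2$ on the pixels along $\Gamma$, and whenever $B$ is real with $\norm{B}\leq1/(3n)$. No expansion in homogeneous functions of the data can lower the constant $n/2$, and for even $n$ every such expansion diverges at a perturbation of norm $1/n$ (Theorem~\ref{thm:sharp}). If $B$ is instead measured by its total variation in depth, the radius of convergence and the constants in \eqref{eq:expansion} can be taken independent of $n$ (Theorem~\ref{thm:bv}).

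Global convergence is not tied to grids. For every polyhedral partition of a convex polytope and every $\Gamma$, we give an explicit series that satisfies \eqref{eq:expansion}, uses one current pattern, and converges under a lower bound on the conductivity of a single cell. Its Euler means converge for all positive conductivities (Theorem~\ref{thm:mesh}). Finally, in the full generality of \cite{GH}, we prove the conjectured recursion and show that the assumption of \cite{GH} cannot hold for an infinite-dimensional $\W$, a possibility left open there (Theorem~\ref{thm:recursion}).

The closest relative of \eqref{eq:expansion} is the inverse Born series \cite{MS,AMS}. The radius of convergence established for it by Hoskins and Schotland \cite{HS} decays like the reciprocal of the norm of the inverted linearisation. Such stability constants deteriorate rapidly when a partition is refined; cf.~\cite{Rondi}. The extension of \cite{GH} to general parametrisations and unknown electrode contacts in \cite{GHK} is also local, and is carried out to third order. We are not aware of earlier convergence results without a smallness condition, or of sharp radii, for these series in Calder\'on's problem.

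Uniqueness and Lipschitz stability for piecewise constant conductivities are classical \cite{KV,AV}. Harrach has given globally convergent methods based on semidefinite optimisation \cite{H23,H26a}, and has proved that one current pattern determines a piecewise polynomial conductivity \cite{H26b}. For identifiable analytic models with $p$ parameters, $2p+1$ random scalar measurements suffice for uniqueness \cite{APSS}. On pixel grids, Theorem~\ref{thm:main} uses exactly $p$ suitably designed ones.

Our proofs borrow from one-dimensional inverse scattering. Repeated reflection of the potential turns linear functionals of the ND map into the entries of a Gram matrix. Sums of conductivities are then read off from its inverse, as in Krein's equation, the method of Sondhi and Gopinath \cite{SG}, and the boundary control method \cite{Belishev}. The link between equally thick layers, Toeplitz matrices and orthogonal polynomials is classical as well \cite{BB,Simon}. The point here is that these structures can be extracted \emph{linearly} from the ND map of a conductivity that varies in all directions.

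Section~\ref{sec:recursion} treats the general setting. The Gram matrices are constructed in Section~\ref{sec:gram} and applied to polyhedral partitions in Section~\ref{sec:mesh}. Section~\ref{sec:toeplitz} specialises to pixel grids, Section~\ref{sec:main} contains the main result, and Section~\ref{sec:sharp} deals with optimality. A geometric lemma is proved in Appendix~\ref{sec:billiards}.

\subsection{Notational conventions}

The norm of a coefficient is its $L^\infty$-norm unless otherwise indicated, and scalar functions are identified with isotropic coefficients. Matrices carry the spectral norm, and $\one$ is a column of ones of the appropriate length. The subscript $\diamond$ indicates vanishing mean on $\Gamma$. Half-planes and sectors in $\C$ have the origin on their boundary or as their vertex.

\section{Series reversion to all orders}\label{sec:recursion}

Let $A\in L^\infty(\Omega;\C^{d\times d})$ have a uniformly positive definite Hermitian part. For $f\in L^2_\diamond(\Gamma)$, let $N(A)f\in H^1_\diamond(\Omega)$ be the potential generated by the boundary current $f$, extended by zero outside $\Gamma$. Then $\Lambda(A)=TN(A)$, where $T$ is the trace on $\Gamma$. Define the operator $P(B)$ on $H^1_\diamond(\Omega)$ by
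\[
\int_\Omega A\nabla(P(B)w)\cdot\overline{\nabla v}\,\di x=-\int_\Omega B\nabla w\cdot\overline{\nabla v}\,\di x,\qquad v\in H^1(\Omega).
\]
According to \cite[Theorem~3.3]{GH}, the maps $N$ and $\Lambda$ are analytic, and for small $B$
\begin{equation}\label{eq:taylor}
\Lambda(A+B)=T\sum_{k=0}^\infty P(B)^kN(A).
\end{equation}

Let $\mathscr P$ be the orthogonal projection onto a closed subspace $\mathcal X\subseteq L^2_\diamond(\Gamma)$, put $\mathscr F=\mathscr PD\Lambda(A;\,\cdot\,)\mathscr P$, and let $\W\subset L^\infty(\Omega;\C^{d\times d})$ be a closed subspace. The hypothesis of \cite{GH} is the following.

\begin{assumption}\label{ass}
The map $\mathscr F$ is injective on $\W$, and there is a bounded projection $Q$ from the compact operators on $\mathcal X$ onto $\mathscr F(\W)$.
\end{assumption}

Put $\mathscr MY=\mathscr F^{-1}Q(\mathscr PY\mathscr P)$ and $\mathscr E(B)=\mathscr M(\Lambda(A+B)-\Lambda(A))$ for $B\in\W$. Since $D\mathscr E(0)=\id$, the map $\mathscr E$ has an analytic inverse near the origin. The recursion conjectured in \cite[Remark~6.4]{GH} starts from $F_1=\mathscr E(B)$ and $\widetilde P_1=0$, and reads
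\begin{equation}\label{eq:recursion}
\widetilde P_j=\sum_{i=1}^{j-1}P(F_{j-i})\bigl(\widetilde P_i-P(F_i)\bigr),\qquad F_j=\mathscr M\bigl(T\widetilde P_jN(A)\bigr),\qquad j\geq2.
\end{equation}

\begin{theorem}\label{thm:recursion}
Assumption~\ref{ass} holds if and only if $\dim\W<\infty$ and $\mathscr F$ is injective on $\W$. In that case, for any $F_1\in\W$, the terms \eqref{eq:recursion} are the Taylor coefficients of $t\mapsto\mathscr E^{-1}(tF_1)$ at $t=0$. In particular, they satisfy \eqref{eq:expansion} for every $K$.
\end{theorem}

\begin{proof}
The trace $T$ is compact, and so is $N(A)$, which factors through $T^*$. If both are replaced by finite rank approximations in $\mathscr F(B)=\mathscr PTP(B)N(A)\mathscr P$, the resulting linear map of $B$ has finite rank. Hence $\mathscr F$ is compact. Under Assumption~\ref{ass} it is bounded below on $\W$, so $\dim\W<\infty$. The converse holds because finite-dimensional subspaces are complemented.

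Write $B(t)=\mathscr E^{-1}(tF_1)=\sum_{j\geq1}F_jt^j$ and $R(t)=\sum_{k\geq1}P(B(t))^k=\sum_{j\geq1}R_jt^j$, and define $\widetilde P_j=P(F_j)-R_j$. The identity $R(t)=P(B(t))+P(B(t))R(t)$ gives $\widetilde P_j=-\sum_{i<j}P(F_{j-i})R_i$, which is the first formula in \eqref{eq:recursion}. By \eqref{eq:taylor}, $tF_1=\mathscr M(TR(t)N(A))$. For $j\geq2$, the coefficient of $t^j$ in this equation is $0=F_j-\mathscr M(T\widetilde P_jN(A))$.
\end{proof}

From now on, $\W$ is the space of scalar functions that are constant on each cell of a fixed finite partition of $\Omega$. Let $\W_+$ be the set of its positive elements, and let $\mathcal U\subset\W$ be the open set of functions whose values lie in a common open half-plane. The maps $N$ and $\Lambda$ are homogeneous of degree $-1$, and thus extend holomorphically to $\mathcal U$. Our negative results apply to the following wide class of expansions, which contains \eqref{eq:recursion} for all $\mathscr P$ and $Q$.

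\begin{definition}\label{def:series}
A \emph{reversion series} at $A\in\W_+$ is a sequence of $\W$-valued maps $F_j$ on the real span of $\Lambda(\W_+)$ such that $F_j(tY)=t^jF_j(Y)$ for $t\in\R$, and such that their values at $Y=\Lambda(A+B)-\Lambda(A)$ satisfy \eqref{eq:expansion} for real $B\in\W$ tending to zero.
\end{definition}

\section{Gram matrices from boundary data}\label{sec:gram}

Let $\Omega$ be an open convex polytope, and assume that the boundaries of all cells are covered by a finite family $\mathcal H$ of hyperplanes. Conductivities are extended by zero outside $\Omega$. The reflections $r_H$, $H\in\mathcal H$, generate a countable group $\mathcal G$ of isometries. Put $\mathcal H^*=\{gH\mid g\in\mathcal G,\ H\in\mathcal H\}$.

The set $\Gamma$ contains an open piece of some $H_0\in\mathcal H$. In this piece, choose a point $x_0$ that is fixed by no elements of $\mathcal G$ other than $\id$ and $r_{H_0}$; almost every point will do. Then $x_0$ lies on no other hyperplane of $\mathcal H^*$. We denote by $\sigma_0$ the value of $\sigma$ on the cell adjacent to $x_0$.

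Call $y$ \emph{generic} if only $\id$ fixes it and, for every $y'\in\mathcal Gy$, the segment $(x_0,y']$ avoids both $\mathcal Gx_0$ and all intersections of two distinct hyperplanes of $\mathcal H^*$. The other points are covered by countably many hyperplanes. We use the paths
\begin{equation}\label{eq:paths}
\gamma=[x_0,y]\qquad\text{and}\qquad\gamma=[x_0,y]\cup[y,h^{-1}x_0],
\end{equation}
parametrised by arc length, where $y\in\Omega$ is generic, $h\in\mathcal G$ and $hy\in\Omega$. They meet the hyperplanes of $\mathcal H^*$ transversally and one at a time.

A \emph{branch} of $\gamma$ is a path $g(s)\gamma(s)$ whose \emph{label} $g(s)\in\mathcal G$ is piecewise constant and may jump from $g$ to $r_Hg$ when the branch meets $H\in\mathcal H$. In other words, a branch is either transmitted or reflected at each hyperplane. The initial label is $\id$ unless otherwise stated. Write $y'\prec y$ if $y'\in\Omega$ is the end point of a branch of $[x_0,y]$ with at least one reflection. Then $y'$ is generic and $\abs{y'-x_0}<\abs{y-x_0}$. The next lemma is proved in Appendix~\ref{sec:billiards}.

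\begin{lemma}\label{lem:finite}
Each path in \eqref{eq:paths} has finitely many branches with a given initial label. There is no infinite chain $y_1\succ y_2\succ\cdots$.
\end{lemma}

Fix $\sigma\in\mathcal U$. A \emph{state} on $\gamma$ is a finitely supported family $(a_g(s))_{g\in\mathcal G}$ of piecewise constant functions, with $a_g(s)=0$ when $g\gamma(s)\notin\overline\Omega$, that changes only by the following rule. Suppose that $g\gamma$ crosses $H\in\mathcal H$. Let $g'=r_Hg$, and let $\alpha$ and $\alpha'$ be the values of $\sigma$ on $g\gamma$ and $g'\gamma$ just before the crossing. Unless $\alpha=\alpha'=0$, we require
\begin{equation}\label{eq:jump}
\begin{bmatrix}a_g^+\\ a_{g'}^+\end{bmatrix}
=\frac{1}{\alpha+\alpha'}\begin{bmatrix}2\alpha'&\alpha'-\alpha\\ \alpha-\alpha'&2\alpha\end{bmatrix}
\begin{bmatrix}a_g^-\\ a_{g'}^-\end{bmatrix}.
\end{equation}
The pairs $\{g,g'\}$ involved at a given time are disjoint. By Lemma~\ref{lem:finite}, an initial value determines a state, which is a sum over branches of products of the coefficients in \eqref{eq:jump}.

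The crossing interchanges $\alpha$ and $\alpha'$, and this interchange inverts the matrix in \eqref{eq:jump}. Thus a state run backwards is again a state. A direct computation shows that, for states $a$ and $\tilde a$, the quantities
\begin{equation}\label{eq:conserved}
\sum_ga_g(s)\qquad\text{and}\qquad[a,\tilde a]=\sum_{g:\,g\gamma(s)\in\Omega}\frac{a_g(s)\tilde a_g(s)}{\sigma(g\gamma(s))}
\end{equation}
do not depend on $s$.

The rule \eqref{eq:jump} comes from the reflection principle. Let $u$ solve the conductivity equation in a ball centred on $H$, with $\sigma=\alpha$ on one half and $\sigma=\alpha'$ on the other. By the transmission conditions, $u$ continues harmonically from the first half to the second as
\[
\frac{2\alpha'u+(\alpha-\alpha')\,u\circ r_H}{\alpha+\alpha'}.
\]
For $\alpha'=0$, this is even reflection at an insulated boundary. Consequently, if $u=N(\sigma)f$ and $a$ is a state, the germs
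\begin{equation}\label{eq:germ}
x\mapsto\sum_ga_g(s)u(gx),\qquad x\text{ near }\gamma(s),
\end{equation}
are harmonic continuations of each other along $\gamma$, as long as the branches avoid the support of $f$.

For generic $y\in\Omega$, take the state on $[x_0,y]$ with initial value $\delta_{\id}$, and let $v_y(gy)$ be the final value of $a_g$. Put $v_y=0$ outside $\mathcal Gy$. Let $S=\{y_1,\dots,y_\kappa\}\subset\Omega$ be a set of generic points, listed by nondecreasing distance from $x_0$, such that $y'\prec y\in S$ implies $y'\in S$. By Lemma~\ref{lem:finite} and K\"onig's lemma, every finite set of generic points of $\Omega$ is contained in such a set. Define
\[
G_{kl}(\sigma)=\sum_{i=1}^\kappa\frac{v_{y_k}(y_i)v_{y_l}(y_i)}{\sigma(y_i)},\qquad1\leq k,l\leq\kappa,
\]
and let $G_{(k)}$ be the leading $k\times k$ block of $G$. The matrix $G$ is holomorphic on $\mathcal U$. For constant $\sigma$ we have $v_y=\delta_y$, so $G=I/\sigma$.

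\begin{lemma}\label{lem:krein}
For $\sigma\in\W_+$, the matrix $G(\sigma)$ is positive definite, its diagonal entries equal $1/\sigma_0$, and
\begin{equation}\label{eq:krein}
\one^\tp G_{(k)}(\sigma)^{-1}\one=\sigma(y_1)+\dots+\sigma(y_k),\qquad1\leq k\leq\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $V=[v_{y_l}(y_i)]_{i,l=1}^k$ is upper triangular by the choice of $S$. Its diagonal entries come from the unreflected branches, which lie in $\Omega$ by convexity. They are therefore products of positive numbers $2\alpha'/(\alpha+\alpha')$. With $D=\operatorname{diag}(\sigma(y_i))$, the matrix $G_{(k)}=V^\tp D^{-1}V$ is thus positive definite. The two conservation laws \eqref{eq:conserved} give $V^\tp\one=\one$ and $G_{ll}=1/\sigma_0$. Hence $\one^\tp G_{(k)}^{-1}\one=\one^\tp D\one$.
\end{proof}

\begin{lemma}\label{lem:measure}
There are real functions $f$ and $\psi^m_{kl}=\psi^m_{lk}$, $m\in\N$, in $L^2_\diamond(\Gamma)$, independent of $\sigma$, such that
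\[
\lim_{m\to\infty}\inner{\Lambda(\sigma)f,\psi^m_{kl}}_{L^2(\Gamma)}=G_{kl}(\sigma)
\]
locally uniformly for $\sigma\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $k\leq l$. If $y_l\notin\mathcal Gy_k$, then $G_{kl}=0$ and we take $\psi_{kl}^m=0$. Otherwise write $y_l=hy_k$, let $\gamma:[0,\ell]\to\R^d$ be the second path in \eqref{eq:paths} with $y=y_k$, and let $a$ be the state starting from $\delta_{\id}$. The second leg of $\gamma$ is $h^{-1}[y_l,x_0]$. Run the state defining $v_{y_l}$ backwards and relabel it by $g\mapsto gh$. This gives a state $\tilde a$ on the second leg that ends at $\delta_h$. Evaluating $[a,\tilde a]$ at the two ends of the leg, we get
\begin{equation}\label{eq:image}
G_{kl}(\sigma)=a_h(\ell)/\sigma_0.
\end{equation}

By genericity, a branch meets $x_0$ only at $s=0$, or at $s=\ell$ with label $h$ or $r_{H_0}h$. The latter label arrives from outside $\Omega$ and has zero weight. For each $s$, choose a ball around $\gamma(s)$ so small that its closed images under the labels occurring at time $s$ have two properties: they meet no hyperplane of $\mathcal H$ except possibly one through their centre, and they contain $x_0$ only if centred there. Compactness yields a chain $D_0,\dots,D_L$ of these balls along $\gamma$, with $D_0$ centred at $x_0$ and $D_L$ at $h^{-1}x_0$. We may assume $D_0\cap H_0\subset\Gamma$.

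Let $e$ be a unit vector parallel to $H_0$. Choose a real mean free $f$, supported within a small distance $\varepsilon$ of $x_0$, with $\int_\Gamma f\,e\cdot(x-x_0)\,\di S=1/2$. Remove the closed balls of radius $\varepsilon$ around the centres of $D_0$ and $D_L$. For small $\varepsilon$, which may be taken the same for all $k,l$, the germs \eqref{eq:germ} define harmonic functions $w_i\in H^1(D_i)$. They satisfy $w_i=w_{i+1}$ on a nonempty open set $O_i\subset D_i\cap D_{i+1}$. All these sets are independent of $\sigma$, and the norms of the $w_i$ are locally bounded on $\mathcal U$.

The function $w_0$ is the even extension $\tilde u$ of $u$ across $H_0$, which satisfies $-\Delta\tilde u=2\sigma_0^{-1}f\,\di S$. Moreover, $w_L-a_h(\ell)\,\tilde u\circ h$ extends harmonically over the removed ball. Put $p(x)=e\cdot(hx-x_0)$ and let $\Sigma\subset D_L$ be a sphere centred at $h^{-1}x_0$. Green's formula and \eqref{eq:image} give
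\[
\Phi(w):=\int_\Sigma(w_L\partial_\nu p-p\,\partial_\nu w_L)\,\di S=G_{kl}(\sigma).
\]

Let $\mathcal V\subset\bigoplus_iH^1(D_i)$ be the Hilbert space of all tuples of harmonic functions such that $w_i=w_{i+1}$ on $O_i$, and $w_0$ is even across $H_0$ and mean free on $\Gamma_0=D_0\cap H_0$. The functional $\Phi$ is bounded on $\mathcal V$ by interior estimates. The trace map $\mathcal V\to L^2_\diamond(\Gamma_0)$, $w\mapsto w_0|_{\Gamma_0}$, is injective: if the trace vanishes, then so do the Cauchy data of $w_0$, and unique continuation applies along the chain. Its adjoint therefore has dense range. This gives functions $\psi^m_{kl}\in L^2_\diamond(\Gamma_0)$, which can be taken real, with
\[
\abs{\Phi(w)-\inner{w_0,\psi^m_{kl}}_{L^2(\Gamma_0)}}\leq\norm{w}_{\mathcal V}/m,\qquad w\in\mathcal V.
\]
The tuple constructed above belongs to $\mathcal V$ after subtraction of a constant, which changes neither term on the left. Extending $\psi^m_{kl}$ by zero completes the proof.
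\end{proof}

\section{Series reversion on polyhedral partitions}\label{sec:mesh}

We keep the setting of Section~\ref{sec:gram} and choose $S$ so that it meets every cell. For $Y$ in the span of $\Lambda(\W_+)$, define the matrix
\[
q(Y)=\lim_{m\to\infty}\bigl[\inner{Yf,\psi^m_{kl}}_{L^2(\Gamma)}\bigr]_{k,l=1}^\kappa,
\]
which depends linearly on $Y$. Given $A\in\W_+$, put $M_{0,j}=0$ and
\[
M_{k,j}(Y)=\one^\tp\bigl(-G_{(k)}(A)^{-1}q(Y)_{(k)}\bigr)^jG_{(k)}(A)^{-1}\one.
\]
Select one point $y_k\in S$ in each cell, and define $F_j$ on that cell by
\begin{equation}\label{eq:meshseries}
F_j=M_{k,j}-M_{k-1,j}.
\end{equation}
Finally, put $\tau_A=\kappa\norm{G(A)^{-1}}/2$. For constant $A$, this is $\kappa A/2$.

\begin{theorem}\label{thm:mesh}
Formula \eqref{eq:meshseries} defines a reversion series at $A$. For every $\sigma=A+B\in\W_+$, its partial sums $B_K=F_1+\dots+F_K$ satisfy
\begin{equation}\label{eq:mesherror}
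\norm{B-B_K}\leq2\kappa\norm{\sigma}\,\theta^{K+1},
\end{equation}
where $\theta$ is the spectral radius of $I-G(A)^{-1}G(\sigma)$. If $\sigma_0>\tau_A$, then $\theta<1$. For every $\sigma\in\W_+$, with $B_0=0$ and $\omega=K^{-1/2}$,
\[
B=\lim_{K\to\infty}\sum_{i=0}^K\binom Ki\omega^i(1-\omega)^{K-i}B_i.
\]
\end{theorem}

\begin{proof}
Put $X=G_{(k)}(A)^{-1/2}G_{(k)}(\sigma)G_{(k)}(A)^{-1/2}$ and $z=G_{(k)}(A)^{-1/2}\one$. Lemma~\ref{lem:measure} gives $M_{k,j}=z^\tp(I-X)^jz$. By \eqref{eq:krein}, $z^\tp X^{-1}z=\sum_{i\leq k}\sigma(y_i)$ and $z^\tp z=\sum_{i\leq k}A(y_i)$. Hence
\begin{equation}\label{eq:remainder}
\sum_{i=1}^kB(y_i)-\sum_{j=1}^KM_{k,j}=z^\tp X^{-1}(I-X)^{K+1}z.
\end{equation}
By the Rayleigh principle, the spectrum of $X$ lies between the extreme eigenvalues of $G(A)^{-1}G(\sigma)$. Thus \eqref{eq:remainder} is at most $\kappa\norm\sigma\theta^{K+1}$ in modulus, which proves \eqref{eq:mesherror}. Since $\theta=O(\norm B)$, this also proves \eqref{eq:expansion}.

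The eigenvalues $\lambda$ of $G(A)^{-1}G(\sigma)$ satisfy
\[
0<\lambda\leq\norm{G(A)^{-1}}\operatorname{tr}G(\sigma)=2\tau_A/\sigma_0
\]
by Lemma~\ref{lem:krein}. Hence $\theta<1$ if $\sigma_0>\tau_A$. The binomial mean replaces $(I-X)^{K+1}$ in \eqref{eq:remainder} by $(I-X)(I-\omega X)^K$, which tends to zero for every positive definite $X$.
\end{proof}

In particular, any positive lower bound on $\sigma_0$ determines a constant reference for which the series converges, with no bounds required on the other cells.

\section{Toeplitz structure on pixel grids}\label{sec:toeplitz}

For the rest of the main text, $\Omega=(0,1)^d$ is divided into $n^d$ equal cubes, and $\Gamma$ contains the open face $\{x_d=0\}$, which we call the top. Consider one column of pixels, with conductivities $\sigma_1,\dots,\sigma_n$ counted from the top, and put
\[
\mu_i=\frac{\sigma_i-\sigma_{i+1}}{\sigma_i+\sigma_{i+1}},\qquad1\leq i<n.
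\]
Apply Section~\ref{sec:gram} with $x_0$ on top of the column, with $y_1$ generic in its first pixel, and with $y_2,\dots,y_n$ the successive mirror images of $y_1$ down the column. The branches of $[x_0,y_k]$ meet only horizontal hyperplanes, so $S=\{y_1,\dots,y_n\}$ is admissible.

Identify a label with the index of the pixel occupied by its branch. At the $l$th crossing, the rule \eqref{eq:jump} acts on the pairs $(i,i+1)$ with $i\equiv l$ modulo $2$ by
\[
\delta_i\mapsto\mu_i\delta_i+(1-\mu_i)\delta_{i+1},\qquad\delta_{i+1}\mapsto(1+\mu_i)\delta_i-\mu_i\delta_{i+1},
\]
and it fixes the unpaired basis vectors. Call this map $J_1$ for odd $l$ and $J_0$ for even $l$. Both are involutions that preserve $[v,w]=\sum_iv_iw_i/\sigma_i$, and $J_0\delta_1=\delta_1$. With $U=J_1J_0$, the vectors $v_{y_1},v_{y_2},v_{y_3},v_{y_4},\dots$ are therefore $\delta_1,U\delta_1,U^{-1}\delta_1,U^2\delta_1,\dots$. It follows that, up to a simultaneous permutation of rows and columns, $G_{(k)}$ is the Toeplitz matrix
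\[
\mathsf T_k(c)=[c_{\abs{i-j}}]_{i,j=1}^k,\qquad c_j=c_j(\sigma)=[U^j\delta_1,\delta_1],\quad0\leq j<n.
\]
Let $\mathcal C$ be the open convex cone of those $c\in\R^n$ for which $\mathsf T_n(c)$ is positive definite. Define rational functions on $\C^n$ by
\[
M_k(c)=\one^\tp\mathsf T_k(c)^{-1}\one,\qquad\Psi_k=M_k-M_{k-1},\qquad M_0=0.
\]

\begin{lemma}\label{lem:bijection}
The rational map $\sigma\mapsto c(\sigma)$ is a bijection from $(0,\infty)^n$ onto $\mathcal C$ with inverse $\Psi$, and
\begin{equation}\label{eq:det}
\frac{\det\mathsf T_{j+1}(c(\sigma))}{\det\mathsf T_j(c(\sigma))}=\frac1{\sigma_1}\prod_{i=1}^j(1-\mu_i^2),\qquad 1\leq j<n.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:krein} gives $c(\sigma)\in\mathcal C$ and $\Psi(c(\sigma))=\sigma$. By the factorisation in its proof, the left-hand side of \eqref{eq:det} is $\sigma_{j+1}^{-1}\prod_{i\leq j}(1-\mu_i)^2$. This proves \eqref{eq:det}, as $\sigma_{i+1}/\sigma_i=(1-\mu_i)/(1+\mu_i)$.

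For $j\geq1$, the number $\sigma_1c_j$ is a sum over walks of $2j-1$ steps from the first pixel to itself. No such walk enters pixel $j+1$. Exactly one uses the $j$th interface, namely the walk that goes straight down and back. Hence
\[
\sigma_1c_j=\mu_j\prod_{i<j}(1-\mu_i^2)+(\text{a polynomial in }\mu_1,\dots,\mu_{j-1}).
\]
Given $c\in\mathcal C$, put $\sigma_1=1/c_0$ and solve these equations successively for real $\mu_j$. At each step, \eqref{eq:det} holds as a polynomial identity in $\mu_j$ and forces $\abs{\mu_j}<1$. This proves surjectivity.
\end{proof}

For a perturbation with values $b_1,\dots,b_n$ in the column, and for $z\in\C^n$, put
\[
\abs b_{\mathrm V}=\abs{b_1}+\sum_{i=1}^{n-1}\abs{b_{i+1}-b_i},\qquad\abs z_*=\abs{z_0}+2\sum_{j=1}^{n-1}\abs{z_j}.
\]

\begin{lemma}\label{lem:wiener}
We have $\abs{Dc(1)b}_*=\abs b_{\mathrm V}$. If $b\in\C^n$ and $\abs b_{\mathrm V}\leq1/8$, then $\abs{c(1+b)-c(1)}_*\leq3/5$.
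\end{lemma}

\begin{proof}
Only walks with one interior reflection contribute to first order. The linear parts of $c_0$ and $c_j$ are thus $-b_1$ and $(b_j-b_{j+1})/2$, which proves the first claim.

If $\abs b_{\mathrm V}\leq1/8$, then $\eta=\sum_i\abs{\mu_i}\leq1/14$. A walk contributing to one of $c_1,\dots,c_{n-1}$ is determined by the interfaces and sides at which its $r\geq1$ interior reflections occur. It consists of at most $2r$ monotone runs, and the product of the transmission coefficients along a run has modulus at most $e^\eta$. Therefore
\[
\abs{\sigma_1}\sum_{j=1}^{n-1}\abs{c_j}\leq\sum_{r\geq1}(2\eta e^{2\eta})^r\leq\sum_{r\geq1}6^{-r}=\frac15.
\]
Since $\abs{\sigma_1}\geq7/8$ and $\abs{c_0-1}\leq1/7$, the total is at most $1/7+16/35=3/5$.
\end{proof}

The convexity of $\mathcal C$ lets us lift real segments of data to conductivities. For a power series to converge, a whole complex disc must be lifted without losing ellipticity. This is possible for a suitable centre.

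\begin{lemma}\label{lem:disc}
For every compact $\mathcal C_0\subset\mathcal C$, there is $\nu\in\mathcal C$ with the following property. For each complex $t$ with $\abs t\leq1$, the matrices $\mathsf T_k((1-t)\nu+tc)$ are invertible and the numbers
\[
\Psi_k((1-t)\nu+tc),\qquad c\in\mathcal C_0,\quad1\leq k\leq n,
\]
lie in a common open half-plane.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction of $n$.} Regard $\mathsf T_n(c)$ as a quadratic form $\norm p_c^2$ on real polynomials of degree less than $n$. The form $\norm{(1-x)p}_c^2$ is again Toeplitz, with coefficients $c'_j=2c_j-c_{\abs{j-1}}-c_{j+1}$, $0\leq j\leq n-2$. The linear map $c\mapsto c'$ is onto, and its kernel is spanned by $\one$. We claim that
\begin{equation}\label{eq:darboux}
4\Psi_k(c')\Psi_{k+1}(c)=M_k(c)M_{k+1}(c),\qquad1\leq k<n.
\end{equation}
By rationality, we may assume $c\in\mathcal C$. Let $p_k$ minimise $\norm p_c$ subject to $\deg p<k$ and $p(1)=1$. Then $\norm{p_k}_c^2=1/M_k(c)$, and $p_k$ is orthogonal to the polynomials of degree less than $k$ that vanish at $1$. By uniqueness, its $k$ coefficients are symmetric under reversal, so its derivative at $1$ is $(k-1)/2$. Consequently $p_k-p_{k+1}=(1-x)r$, where $r(1)=1/2$, $\deg r<k$, and $r$ is $c'$-orthogonal to all polynomials of degree less than $k-1$. As $M_k(c')$ is the squared norm of evaluation at $1$ on polynomials of degree less than $k$,
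\[
\Psi_k(c')=\frac{r(1)^2}{\norm r_{c'}^2}=\frac14\Bigl(\frac1{M_k(c)}-\frac1{M_{k+1}(c)}\Bigr)^{-1}.
\]
This is \eqref{eq:darboux}.

\emph{Step 2: induction.} We show that there are $\nu\in\mathcal C$ and $\delta>0$ such that, for every $s\neq0$ with $\re s\geq0$, the numbers
\begin{equation}\label{eq:sector}
1/s\qquad\text{and}\qquad\Psi_k(c+s\nu),\quad c\in\mathcal C_0,\quad1\leq k\leq n,
\end{equation}
are nonzero and lie in a sector of opening $\pi-\delta$. The matrices involved are invertible since their Hermitian parts are positive definite. For $n=1$, take $\nu=1$.

For $n>1$, let $\nu'$ be given by the induction hypothesis for $\{c'\mid c\in\mathcal C_0\}$. Choose $\tilde\nu\in\R^n$ with $\tilde\nu'=\nu'$, and put $\nu=\tilde\nu+R\one$. Then $\norm p_\nu^2=\norm p_{\tilde\nu}^2+Rp(1)^2$, so $\nu\in\mathcal C$ for large $R$. In the basis $1,(1-x),(1-x)x,\dots$, the Schur complement formula gives
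\[
1/M_k(z)=z_0-\beta^\tp\mathsf T_{k-1}(z')^{-1}\beta,\qquad\beta=(z_i-z_{i+1})_{i=0}^{k-2}.
\]
Thus $1/M_k(c+s\nu)=e_k(s)+sR$, where $e_k$ does not depend on $R$. Since $\mathsf T_{k-1}(c'+s\nu')^{-1}=O((1+\abs s)^{-1})$ for $\re s\geq0$, there is $C\geq1$, independent of $c\in\mathcal C_0$, with $\abs{e_k(s)-e_k(0)}\leq C\abs s$ and $C^{-1}\leq e_k(0)\leq C$. Hence
\begin{equation}\label{eq:Mk}
1/M_k(c+s\nu)=(e_k(0)+sR)(1+o(1)).
\end{equation}
Here and below, $o(1)$ refers to $R\to\infty$ and is uniform in $s$, $c$ and $k$.

Suppose $\abs s\geq R^{-1/2}$. Then $M_k(c+s\nu)=(sR)^{-1}(1+o(1))$. By \eqref{eq:darboux} and $\Psi_1=M_1$, the arguments of the numbers \eqref{eq:sector} differ by $o(1)$ from those of $1/s$ and $s^{-2}/\Psi_k(c'+s\nu')$. The map $\zeta\mapsto s^{-2}/\zeta$ fixes $1/s$ and preserves the opening of sectors, so the induction hypothesis applies.

Suppose $\abs s\leq R^{-1/2}$ and, by symmetry, $\varphi=\arg s\in[0,\pi/2]$. Now $\Psi_k(c'+s\nu')=\Psi_k(c')(1+o(1))$ with $\Psi_k(c')>0$. Put $\varphi_k=\arg(e_k(0)+sR)$ and $\varphi_\pm=\arg(C^{\mp1}+sR)$, so that $0\leq\varphi_-\leq\varphi_k\leq\varphi_+\leq\varphi$. By \eqref{eq:darboux} and \eqref{eq:Mk}, the negatives of the arguments in \eqref{eq:sector} are, up to $o(1)$, the numbers $\varphi$, $\varphi_1$ and $\varphi_k+\varphi_{k+1}$. These lie in $[\varphi_-,\varphi_++\pi/2]$. As $\tan\varphi_+\leq C^2\tan\varphi_-$, the length of this interval is bounded by a constant less than $\pi$. Taking $R$ large completes the induction.

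\emph{Step 3: scaling.} Call $s\in\C$ good if the matrices $\mathsf T_k(c+s\nu)$ are invertible and the numbers $\Psi_k(c+s\nu)$ lie in a common open half-plane, for all $k$ and $c\in\mathcal C_0$. This is an open condition. It holds for $\re s\geq0$ by Step~2 and Lemma~\ref{lem:bijection}. It also holds for large $\abs s$, since $s\Psi(c+s\nu)\to\Psi(\nu)$. The remaining $s$ form a compact subset of $\{\re s<0\}$, so they satisfy $\abs{1+as}<1$ for a small $a>0$. For $0<\abs t\leq1$,
\[
(1-t)\nu/a+tc=t(c+s\nu),\qquad\text{where } 1+as=1/t,
\]
and this $s$ is good. As $\Psi$ is homogeneous and $\Psi(\nu/a)$ is positive, $\nu/a$ has the required property.
\end{proof}

\section{Series reversion on pixel grids}\label{sec:main}

We now let $c$ and $\Psi$ act column by column, so that $c:\mathcal U\to\C^{n^d}$. Lemma~\ref{lem:measure} provides, for each $m$, a list $q^m$ of $n^d$ scalar measurements of the form $Y\mapsto\inner{Yf,\psi}_{L^2(\Gamma)}$ such that
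\[
c^m(\sigma):=q^m(\Lambda(\sigma))\longrightarrow c(\sigma)
\]
locally uniformly on $\mathcal U$. The derivatives converge as well, by holomorphy. For $A\in\W_+$, the derivative $Dc(A)$ is invertible by Lemma~\ref{lem:bijection}, and hence so is $Dc^m(A)$ for large $m$.

Let $\mathcal X$ be the span of the finitely many functions $f$ and $\psi$ in $q^m$. Then $q^m\mathscr F=Dc^m(A)$ on $\W$. Thus Assumption~\ref{ass} holds with
\begin{equation}\label{eq:Q}
Q=\mathscr F\,Dc^m(A)^{-1}q^m,\qquad\text{and}\qquad\mathscr E(B)=Dc^m(A)^{-1}\bigl(c^m(A+B)-c^m(A)\bigr).
\end{equation}
In this section, $F_j$ denotes the terms \eqref{eq:recursion} for this choice of $\mathcal X$ and $Q$.

\begin{theorem}\label{thm:main}
Let $\mathcal K\subset\W_+$ be compact.
\begin{enumerate}
\item[(i)] There is $A\in\W_+$, depending only on the variable $x_d$, such that for every large $m$ the estimate \eqref{eq:global} holds with constants $C>0$ and $\theta<1$.
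\item[(ii)] For any $A\in\W_+$ and every large $m$, there are weights $w_{K,j}$, independent of $B$, such that \eqref{eq:global} holds with $F_j$ replaced by $w_{K,j}F_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\mathcal C_0$ consist of the vectors $c(\sigma)$ of all columns of all $\sigma\in\mathcal K$. Take $\nu$ from Lemma~\ref{lem:disc}, let $A=\Psi(\nu)$ in every column, and let $E$ be the closed unit disc. For (ii), let $E=[0,1]$. Consider the compact set
\[
Z=\{(1-t)c(A)+tc(\sigma)\mid t\in E,\ \sigma\in\mathcal K\}.
\]
By Lemma~\ref{lem:disc} in case (i), and by Lemma~\ref{lem:bijection} in case (ii), $\Psi$ is holomorphic with values in $\mathcal U$ on the $4\delta$-neighbourhood of $Z$ for some $\delta>0$. There $c\circ\Psi=\id$, since this rational identity holds on an open real set.

It follows that, for large $m$, the map $\rho=c^m\circ\Psi-\id$ satisfies $\abs\rho\leq\delta/6$ and $\norm{D\rho}\leq1/2$ on the $3\delta$-neighbourhood of $Z$. By the contraction principle, for $\operatorname{dist}(z,Z)<\delta$ the equation $\zeta+\rho(\zeta)=z$ has a unique solution $\zeta(z)$ with $\abs{\zeta(z)-z}\leq\delta$, and this solution is holomorphic in $z$. Uniqueness gives $\zeta(c^m(\sigma))=c(\sigma)$ for $\sigma\in\mathcal K\cup\{A\}$.

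Let $\sigma=A+B\in\mathcal K$ and $z_t=(1-t)c^m(A)+tc^m(\sigma)$. For $t\in E$ we have $\operatorname{dist}(z_t,Z)\leq\delta/2$. Hence there is a bounded convex open set $E'\supset E$, independent of $\sigma$, on which
\[
B(t)=\Psi(\zeta(z_t))-A
\]
is holomorphic and bounded uniformly in $\sigma$. By construction, $B(0)=0$, $B(1)=B$ and $\mathscr E(B(t))=tF_1$. By Theorem~\ref{thm:recursion}, the Taylor coefficients of $B(t)$ at the origin are the $F_j$. In case (i), $E'$ contains a disc of radius greater than one around the origin, and Cauchy's estimates prove \eqref{eq:global}.

In case (ii), let $\chi$ map the unit disc conformally onto $E'$ with $\chi(0)=0$, and put $s_0=\chi^{-1}(1)$. The Taylor polynomial of degree $K$ of $B(\chi(s))$, evaluated at $s_0$, differs from $B$ by $O(\abs{s_0}^K)$. It equals $\sum_{j\leq K}w_{K,j}F_j$, where $w_{K,j}$ is the corresponding Taylor polynomial of $\chi^j$ evaluated at $s_0$.
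\end{proof}

If $\mathcal K$ has interior points in $\W_+$, the number $n^d$ of real measurements is minimal, by invariance of domain.

The same projections give local estimates that do not depend on the resolution. Let $\norm B_{\mathrm V}$ be the maximum of $\abs{\,\cdot\,}_{\mathrm V}$ over the columns of $B$, so that $\norm B\leq\norm B_{\mathrm V}\leq2n\norm B$.

\begin{theorem}\label{thm:bv}
Let $A=1$. For every $n$ and all sufficiently large $m$, each complex $B\in\W$ with $\norm B_{\mathrm V}\leq10^{-3}$ satisfies
\[
\Bigl\lVert B-\sum_{j=1}^KF_j\Bigr\rVert_{\mathrm V}\leq(660\norm B_{\mathrm V})^{K+1},\qquad K\in\N.
\]
\end{theorem}

\begin{proof}
All norms in this proof are $\norm{\,\cdot\,}_{\mathrm V}$. By Lemma~\ref{lem:wiener} and \eqref{eq:Q}, $\norm{\mathscr E(B)}\leq7/8$ for $\norm B\leq1/8$ once $m$ is large. The map $R=\mathscr E-\id$ is then bounded by $1$ on this ball and vanishes to second order. Schwarz's lemma gives $\norm{R(B)}\leq64\norm B^2$, and Cauchy's estimate gives $\norm{DR(B)}\leq256\norm B$ for $\norm B\leq1/16$.

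On the closed ball of radius $r=1/512$, we thus have $\norm{DR}\leq1/2$ and $\norm{R(B)}\leq\norm B/8$. By the contraction principle, $\mathscr E$ is injective on this ball, and $\mathscr E^{-1}$ is holomorphic and bounded by $r$ on the ball of radius $7r/8$. For $\norm B\leq10^{-3}$ we have $\norm{F_1}\leq9\norm B/8<7r/8$. Hence $B=\sum_jF_j$ and
\[
\norm{F_j}\leq r\Bigl(\frac{9\norm B}{7r}\Bigr)^j\leq r(660\norm B)^j.
\]
Summing over $j>K$ proves the claim.
\end{proof}

\section{Optimality}\label{sec:sharp}

Let $A=1$. As $m\to\infty$, the terms $F_j$ of Section~\ref{sec:main} tend to the Taylor coefficients of $t\mapsto\Psi((1-t)c(1)+tc(\sigma))$, because they are polynomials in $F_1$ and the derivatives of $\mathscr E$ at the origin. These coefficients are the terms \eqref{eq:meshseries}, formed column by column. We call the resulting reversion series the \emph{limit series}.

\begin{theorem}\label{thm:sharp}
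Let $A=1$, and let $\Gamma$ be the top face.
\begin{enumerate}
\item[(i)] The limit series converges to $B$ for every $\sigma=1+B\in\W_+$ such that either $\sigma>n/2$ on the top layer of pixels or $\norm B\leq1/(3n)$.
\item[(ii)] For each $\sigma_*\in(0,n/2)$ there is $\sigma\in\W_+$, equal to $\sigma_*$ on the top layer, at which every reversion series diverges.
\item[(iii)] If $n$ is even, there is a real $B\in\W$ with $\norm B=1/n$ at which every reversion series diverges.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:remainder}, it suffices that $\norm{\mathsf T_n(c(\sigma))}<2$ in each column. In the first case this follows from $\operatorname{tr}\mathsf T_n=n/\sigma_1$.

For the second case, we use standard facts about orthogonal polynomials on the unit circle \cite[Sections~1.5 and~1.7]{Simon}. The entries of $c\in\mathcal C$ are Fourier coefficients of the Bernstein--Szeg\H o weight $\abs p^{-2}$, where $p$ is the orthonormal polynomial of degree $n-1$. The Verblunsky coefficients $\alpha_0,\dots,\alpha_{n-2}$ satisfy $\det\mathsf T_{j+1}/\det\mathsf T_j=c_0\prod_{i<j}(1-\abs{\alpha_i}^2)$, and Szeg\H o's recursion gives $\abs p^{-2}\leq c_0\prod_i(1+\abs{\alpha_i})/(1-\abs{\alpha_i})$ on the circle. By \eqref{eq:det}, $\abs{\alpha_{i-1}}=\abs{\mu_i}$. Therefore
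\[
\norm{\mathsf T_n}\leq\frac1{\sigma_1}\prod_{i=1}^{n-1}\max\Bigl\{\frac{\sigma_i}{\sigma_{i+1}},\frac{\sigma_{i+1}}{\sigma_i}\Bigr\}<\Bigl(\frac{3n+1}{3n-1}\Bigr)^n\leq2.
\]

For (ii) and (iii), suppose that a real analytic curve $B(t)$ with $B(0)=0$ satisfies $\Lambda(1+B(t))=\Lambda(1)+tY$ for $0\leq t\leq1$. By Definition~\ref{def:series}, the terms $F_j(Y)$ of \emph{every} reversion series are then the Taylor coefficients of $B(t)$. We construct two families of such curves. Both correspond to the classical operation of changing one norming constant in a one-dimensional spectral problem; cf.~\cite{PT}.

Let $\sigma=\sigma_k$ in the whole $k$th layer. Then $\Lambda(\sigma)$ is diagonal in the nonconstant Neumann eigenfunctions of the top face. For the eigenvalue $\xi^2>0$, put $\vartheta=\tanh(\xi/n)$ and let $Z_k$ be the ratio $-\xi u/(\sigma\partial_du)$ at depth $k/n$. Separation of variables shows that the corresponding eigenvalue of $\Lambda(\sigma)$ is $Z_0/\xi$, where
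\begin{equation}\label{eq:impedance}
Z_n=\infty,\qquad Z_{k-1}=\frac{Z_k+\vartheta/\sigma_k}{1+\sigma_k\vartheta Z_k}.
\end{equation}
Write $Z_k^0$ for these numbers when $\sigma=1$, and put $w_k=1+sk$ with $s\geq0$.

(ii) Take $\sigma_k=1/(w_{k-1}w_k)$. Downward induction in \eqref{eq:impedance} gives $Z_k=w_k^2Z_k^0+sw_k/\vartheta$. Hence $\Lambda(\sigma)=\Lambda(1)+sL$, where $L$ has the eigenvalues $1/(\xi\vartheta)$. Dividing $\sigma$ by $\lambda>0$ and putting $\eta=\lambda s$, we obtain a two-parameter family with
\[
\Lambda(\sigma)=\lambda\Lambda(1)+\eta L,\qquad\sigma_1=\frac1{\lambda+\eta},\qquad\sum_{k=1}^n\sigma_k=\frac n{\lambda+n\eta}.
\]
The parameters $(1-t+t\lambda,t\eta)$ give a curve of the required kind. The values of $F_j$ in a column therefore sum to $n(1-\lambda-n\eta)^j$. Given $\sigma_*<n/2$, take $\lambda$ small and $\eta=1/\sigma_*-\lambda$. Then $\lambda+n\eta>2$, and the series diverges.

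(iii) Take $\sigma_k=w_{k-1}/w_k$ for odd $k$ and $\sigma_k=w_k/w_{k-1}$ for even $k$. Since $n$ is even, downward induction in \eqref{eq:impedance} gives
\[
Z_k=Z_k^0+\frac{s\vartheta}{w_k}\quad(k\text{ even}),\qquad\frac1{Z_k}=\frac1{Z_k^0}+\frac{s\vartheta}{w_k}\quad(k\text{ odd}).
\]
Again $\Lambda(\sigma)$ is affine in $s$. In layer $n-1$ we have $B=-s/(1+(n-1)s)$, so $F_j=-s(-(n-1)s)^{j-1}$ there. For $s=1/(n-1)$ these terms do not tend to zero, while $\norm B=s/(1+s)=1/n$.
\end{proof}

Thus no reversion series has an $L^\infty$-radius of convergence that is independent of the number of unknowns, although the forward series \eqref{eq:taylor} at $A=1$ converges for all $\norm B<1$.

\begin{remark}
These results concern the nonlinearity of the problem and not its instability. The functions $\psi^m_{kl}$ come from a density argument, and we give no bounds on their norms, which govern the amplification of noise. On general polyhedral partitions, \eqref{eq:meshseries} uses limits of measurements and need not arise from \eqref{eq:recursion}. We do not know whether Theorem~\ref{thm:main} extends to such partitions, or whether Theorem~\ref{thm:mesh} extends to general nonconvex domains or curved interfaces.
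\end{remark}

\appendix
\section{Finiteness of the reflections}\label{sec:billiards}

A \emph{billiard path} is a polygonal path whose corners are transversal specular reflections in hyperplanes of $\mathcal H$. It may also pass through these hyperplanes. The following is a variant of a theorem of Sinai \cite{Sinai}.

\begin{lemma}\label{lem:sinai}
Billiard paths of bounded length in a bounded set have a uniformly bounded number of corners.
\end{lemma}

\begin{proof}
Suppose first that the hyperplanes have a common point. We prove a bound for all billiard paths by induction on the number of hyperplanes. With one hyperplane there is at most one corner. In general, project orthogonally along the common intersection, so that it becomes $\{0\}$. Undoing the reflections turns the path into a straight segment, without changing its distance from the origin or its angular speed. If the line of this segment contains the origin, the path is radial and has at most one corner. Otherwise its radial projection to the unit sphere has length less than $\pi$. Each point of the sphere has a neighbourhood that misses one of the hyperplanes. By Lebesgue's covering lemma, the path splits into a bounded number of pieces that each miss one hyperplane, and the induction hypothesis applies to them.

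For a general family, each point has a neighbourhood that meets only hyperplanes through that point. Another application of Lebesgue's lemma reduces the claim to the first case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
On each leg of $\gamma$, a branch is determined by its initial label and the sequence of hyperplanes in which it is reflected. The first assertion thus follows from Lemma~\ref{lem:sinai}. That lemma also shows that the labels of all branches of all segments $[x_0,y]$, $y\in\Omega$, form a finite set.

Suppose that $y_1\succ y_2\succ\cdots$. Let $\eta_k$ be a branch of $\gamma_k=[x_0,y_k]$ that ends at $y_{k+1}$, and let $t_k$ be the time of its first reflection. The lengths $\ell_k=\abs{y_k-x_0}$ decrease strictly to a limit $\ell$. A ball around $x_0$ meets no hyperplane of $\mathcal H$ other than $H_0$, so the $t_k$, and hence $\ell$, are bounded below by a positive constant.

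We claim that $\ell_k-t_k\to0$. Otherwise, as the number of reflections is bounded, there are a subsequence, a label $g$, and an interval $I\subset[0,\ell]$ of positive length lying after $t_k$, such that $\eta_k=g\gamma_k$ on $I$. For $s\in I$,
\[
\abs{\eta_k(s)-x_0}<s=\abs{\eta_k(s)-gx_0},
\]
so $gx_0\neq x_0$. Along a further subsequence, $\gamma_k\to\gamma$ and $\eta_k\to\eta$ uniformly on $[0,\ell]$. The path $\eta$ is $1$-Lipschitz and $\abs{\eta(\ell)-x_0}=\lim\ell_{k+1}=\ell$, so it is straight. It agrees with the segment $\gamma$ near $s=0$, and hence everywhere. Thus $g$ fixes $\gamma(I)$ pointwise. Being affine, it also fixes $x_0$, a contradiction.

We finish with an argument from the relaxation method of Motzkin and Schoenberg \cite{MoS}. Let $y_*$ be an accumulation point of $(y_k)$, and choose $\rho>0$ so that the ball of radius $2\rho$ around $y_*$ meets only hyperplanes of $\mathcal H$ that contain $y_*$. If $k$ is large and $\abs{y_k-y_*}<\rho$, the claim shows that all reflections of $\eta_k$ occur in this ball. They fix $y_*$, so $\abs{y_{k+1}-y_*}=\abs{y_k-y_*}$. This distance is therefore eventually constant, and the constant is zero since $y_*$ is an accumulation point. This contradicts $\ell_{k+1}<\ell_k$.
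\end{proof}

\begin{thebibliography}{99}

\bibitem{APSS} G.~S. Alberti, D.~Poletti, S.~Sanna, and M.~Santacesaria. Analytic inverse problems with finitely many random measurements. Preprint arXiv:2608.14324, 2026.

\bibitem{AV} G.~Alessandrini and S.~Vessella. Lipschitz stability for the inverse conductivity problem. {\em Adv. Appl. Math.}, 35:207--241, 2005.

\bibitem{AMS} S.~Arridge, S.~Moskow, and J.~C. Schotland. Inverse Born series for the Calderon problem. {\em Inverse Problems}, 28:035003, 2012.

\bibitem{Belishev} M.~I. Belishev. Recent progress in the boundary control method. {\em Inverse Problems}, 23:R1--R67, 2007.

\bibitem{BB} K.~P. Bube and R.~Burridge. The one-dimensional inverse problem of reflection seismology. {\em SIAM Review}, 25:497--559, 1983.

\bibitem{GH} H.~Garde and N.~Hyv\"onen. Series reversion in Calder\'on's problem. {\em Math. Comp.}, 91:1925--1953, 2022. arXiv:2105.03210.

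\bibitem{GHK} H.~Garde, N.~Hyv\"onen, and T.~Kuutela. Series reversion for electrical impedance tomography with modeling errors. {\em Inverse Problems}, 39, 2023. arXiv:2209.05543.

\bibitem{H23} B.~Harrach. The Calder\'on problem with finitely many unknowns is equivalent to convex semidefinite optimization. {\em SIAM J. Math. Anal.}, 55:5666--5684, 2023.

\bibitem{H26a} B.~Harrach. A fully globalized solver for discretized inverse elliptic coefficient problems with exact data. Preprint arXiv:2609.03631, 2026.

\bibitem{H26b} B.~Harrach. Identifying piecewise polynomial conductivities with a single boundary measurement. Preprint arXiv:2612.09272, 2026.

\bibitem{HS} J.~G. Hoskins and J.~C. Schotland. Analysis of the inverse Born series: an approach through geometric function theory. {\em Inverse Problems}, 38, 2022. arXiv:2201.04689.

\bibitem{KV} R.~Kohn and M.~Vogelius. Determining conductivity by boundary measurements II. Interior results. {\em Comm. Pure Appl. Math.}, 38:643--667, 1985.

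\bibitem{MS} S.~Moskow and J.~C. Schotland. Convergence and stability of the inverse scattering series for diffuse waves. {\em Inverse Problems}, 24:065005, 2008.

\bibitem{MoS} T.~S. Motzkin and I.~J. Schoenberg. The relaxation method for linear inequalities. {\em Canad. J. Math.}, 6:393--404, 1954.

\bibitem{PT} J.~P\"oschel and E.~Trubowitz. {\em Inverse Spectral Theory}. Academic Press, 1987.

\bibitem{Rondi} L.~Rondi. A remark on a paper by Alessandrini and Vessella. {\em Adv. Appl. Math.}, 36:67--69, 2006.

\bibitem{Simon} B.~Simon. {\em Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory}. American Mathematical Society, 2005.

\bibitem{Sinai} Ya.~G. Sinai. Billiard trajectories in a polyhedral angle. {\em Russian Math. Surveys}, 33(1):219--220, 1978.

\bibitem{SG} M.~M. Sondhi and B.~Gopinath. Determination of vocal-tract shape from impulse response at the lips. {\em J. Acoust. Soc. Am.}, 49:1867--1873, 1971.

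\end{thebibliography}
\end{document}
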